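\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{exmp}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{qn}[thm]{Question}

\newcommand{\card}{\#}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Xo}{X_{\mathrm o}}
\newcommand{\Xe}{X_{\mathrm e}}
\allowdisplaybreaks

\title{Locality and affine copies of $\{0,1,3\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximum number of affine copies of $\{0,1,3\}$ in a set of $n$ integers is $n^2/3+O(n)$. This answers a question of Ganguly, which is Problem 24 in Green's list of open problems.

In the proof we cut a set into additively separated pieces, apply a sharp inequality to each pair of pieces, and analyse the resulting weights on a small quotient. The induction is driven by a stability result: a set with nearly the maximum number of copies has few popular sums $2a+a'$ that are not divisible by $3$.
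\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rearrangement inequalities of Hardy, Littlewood and Gabriel (see \cite[Chapter X]{HLP}) show that a linear equation in three variables has at most $(3/4+o(1))n^2$ solutions in a set of $n$ integers. This is sharp for $x+y=z$. For other equations the answer depends on the arithmetic of the coefficients and is usually unknown. Aaronson \cite{Aar} showed that $(1/12+o(1))n^2$ solutions can always be achieved, and that $1/12$ is the best constant valid for all homogeneous equations. For three-term progressions an ordering argument gives the sharp constant $1/2$ (see \cite{GS}).

The next translation-invariant equation is $2a+a'=3b$, whose non-trivial solutions are the affine copies $\{x,x+h,x+3h\}$ of $\{0,1,3\}$. An interval contains about $n^2/3$ of them. Ganguly's question, recorded by Green \cite[Problem 24]{Green}, asks for the maximum, and the conjectured answer is $(1/3+o(1))n^2$. The ordering method of \'Abrego, Fern\'andez-Merchant, Katz and Kolesnikov \cite{AFKK} gives the upper constant $1/2$. The best previous constant is $47/122=0.385\ldots$, due to Korsky \cite{Kor}. We will prove the conjecture, with a linear error term. Two themes guide the argument.

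\medskip

\emph{Theme 1: Locality}.
Van Hintum and Keevash \cite{HK} study a set of small doubling by covering it with pieces so well separated that their sumsets meet only when the labels of the pieces satisfy an additive relation. They apply Brunn-Minkowski to each pair of pieces, retain only the weights of the pieces, and analyse these weights by level sets. Our counting argument has a similar shape. Our pieces are residue classes modulo $12$, which are automatically separated, so Freiman's theorem is not needed. Pollard's inequality takes the place of Brunn-Minkowski.

\medskip

\emph{Theme 2: Stability}.
A direct induction on residue classes modulo $3$ fails, because one class can form too many copies with the others. We show that any such class contains correspondingly few copies itself. Induction on residue classes is familiar from sums of dilates \cite{Bukh,BS}. The additional feature here is that a loss at the prime $3$ is repaid at the prime $2$.

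\subsection{Overview and notation}

All sets of integers are finite, and $x_+=\max\{x,0\}$. We write $T(X,Y,Z)$ for the number of $(a,b,a')\in X\times Y\times Z$ with $2a+a'=3b$. Thus
\[ M(A):=T(A,A,A)-\card A \]
counts the affine copies of $\{0,1,3\}$ in $A$, with $h \ne 0$ of either sign. Let $r_{X,Z}(m)$ be the number of $(a,a')\in X\times Z$ with $2a+a'=m$. We measure popular sums by
\[ \Psi_{X,Z}(\theta):=\sum_{m\equiv 1 \bmod 3}\bigl(r_{X,Z}(m)-\theta\bigr)_+,
\qquad \Psi_X:=\Psi_{X,X}. \]
The \emph{deficit} of a non-empty set $X$ is
\[ \Delta(X):=\tfrac13(\card X)^2+8(\card X-1)-M(X). \]

\subsection{Intervals have almost the most copies}

Our main result says that $\Delta(A)\ge 8$ whenever $\card A\ge2$.

\begin{thm}\label{main}
If $A\subset\Z$ has $\card A=n\ge 2$ then $M(A)\le n^2/3+8(n-2)$.
\end{thm}

By Example \ref{interval}, the maximum is therefore $n^2/3+O(n)$. The theorem extends to any torsion-free abelian group, as the subgroup generated by $A$ has a homomorphism to $\Z$ that is injective on $A$. In particular, it determines the leading constant for the pattern $\{0,1,3\}$ in the problem of Erd\H{o}s and Purdy on similar copies (see \cite{AFKK}).

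\subsection{Sets with many copies have few popular sums}

Our stability result is as follows. The deficit term cannot be omitted, by Example \ref{geometric}.

\begin{thm}\label{stab}
If $X\subset\Z$ is non-empty and $0\le\theta\le\frac23\card X$ then
\[ \Psi_X(\theta)\le \tfrac13\bigl(\card X-\tfrac32\theta\bigr)^2+\tfrac12\Delta(X). \]
\end{thm}

Replacing $X$ by $-X$ gives the same bound for the sums $m\equiv2 \bmod 3$.

\section{Separation and the induction}

The equation $2a+a'=3b$ has two separation properties: it forces $a\equiv a' \bmod 3$ and $b\equiv a' \bmod 2$. The first reduces Theorem \ref{main} to Theorem \ref{stab} for smaller sets. The second gives the following implication in the other direction, which is our main technical result.

\begin{prop}\label{step}
Let $n\ge2$. Suppose that Theorem \ref{main} holds for sets of size at most $n$ and Theorem \ref{stab} holds for sets of size less than $n$. Then Theorem \ref{stab} holds for sets of size $n$.
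\end{prop}

We deduce both theorems before proving the proposition.

\begin{proof}[Proof of Theorems \ref{main} and \ref{stab}]
A singleton has $\Psi_X=0$ and $\Delta(X)=1/3$. By induction and Proposition \ref{step}, it suffices to prove Theorem \ref{main} for $\card A=n\ge2$, given both theorems for smaller sets.

After translating and dividing by a power of $3$, we can assume that at least two of the classes $A_i=A\cap(i+3\Z)$ are non-empty. We consider only these classes, and write $A_i=\{i+3x:x\in X_i\}$ and $n_i=\card A_i$. By separation,
\[ M(A)=\sum_i M(A_i)+\sum_{i\ne j}T(A_i,A_j,A_i). \]
We have $T(A_i,A_j,A_i)=\sum_{b\in A_j}r_{X_i,X_i}(b-i)$, where all $b-i$ lie in one non-zero class modulo $3$. As $\Delta(X_i)=\Delta(A_i)$, Theorem \ref{stab} gives
\[ T(A_i,A_j,A_i)\le\theta n_j+\tfrac13\bigl(n_i-\tfrac32\theta\bigr)^2+\tfrac12\Delta(A_i),
\quad\text{where }\theta=\tfrac23(n_i-n_j)_+. \]
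The first two terms sum to $\frac23n_in_j-\frac13n_j^2$ if $n_i\ge n_j$, and to $\frac13n_i^2$ otherwise. Hence
\[ T(A_i,A_j,A_i)+T(A_j,A_i,A_j)\le\tfrac23n_in_j+\tfrac12\Delta(A_i)+\tfrac12\Delta(A_j). \]
Each class belongs to at most two pairs and has non-negative deficit, so
\[ M(A)\le\sum_i\bigl(M(A_i)+\Delta(A_i)\bigr)+\tfrac23\sum_{i<j}n_in_j\le\tfrac13n^2+8(n-2). \qedhere \]
\end{proof}

\subsection{Organisation of the paper}

Section \ref{sec:prelim} converts bounds on popular sums into inequalities for weights on $\Z/3\Z$, and Section \ref{sec:split} analyses a weight that is split into two parts. In Section \ref{sec:approx} we find the approximate structure of a counterexample to Proposition \ref{step}. In particular, its popular sums are even. They can then occupy two classes modulo $4$ or only one, and these regimes are treated in Sections \ref{sec:I} and \ref{sec:II}. Section \ref{sec:q} lists some open problems.

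\section{Preliminaries}\label{sec:prelim}

Three quadratics will appear throughout:
\[ g(\theta)=\tfrac13\bigl(1-\tfrac32\theta\bigr)^2,\qquad
\beta(x)=\tfrac1{15}(1-3x+x^2),\qquad \delta(x)=\tfrac13x-\tfrac56x^2. \]
For $x\in[0,1]$, note that $\beta(x)>0$ implies $x<7/18<2/5$. Maximising over $\theta$ gives
\begin{equation}\label{parab}
\tfrac13(1-x-\theta)(1-x'-\theta)-g(\theta)\le\beta(x+x')+\tfrac13xx'.
\end{equation}

\subsection{Popular sums}

We use the integer case of Pollard's inequality \cite{Pol}, and include its short proof.

\begin{lem}\label{pollard}
For $X,Z\subset\Z$ and real $\theta\ge0$ we have
\[ \sum_m\bigl(r_{X,Z}(m)-\theta\bigr)_+\le(\card X-\theta)_+(\card Z-\theta)_++\tfrac14. \]
\end{lem}

\begin{proof}
The left side vanishes for $\theta\ge\min\{\card X,\card Z\}$, so consider smaller $\theta$. The pairs $(a,a')$ with $a=\min X$ or $a'=\max Z$ have distinct sums $2a+a'$. Thus deleting these two elements lowers each $r_{X,Z}(m)$ by at most $1$. Repeating this proves the bound for integer $\theta$, without the term $\frac14$. Between consecutive integers the left side is linear and the product is a monic quadratic, which is within $\frac14$ of its chord.
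\end{proof}

We will often share a threshold between several functions, using
\begin{equation}\label{share}
\Bigl(\sum_i r_i-\sum_i\theta_i\Bigr)_+\le\sum_i(r_i-\theta_i)_+.
\end{equation}

\subsection{Weights}

A \emph{weight} is a non-negative vector $p=(p_j)_{j\in\Z/3\Z}$. Its total is denoted by the corresponding capital letter $P$. Given a scale $n$, the weight of $X\subset\Z$ is defined by $p_j=\card(X\cap(j+3\Z))/n$.

Let $\omega=e^{2\pi i/3}$, and write $\ip{z}{z'}=\operatorname{Re}(\bar zz')$ for complex $z,z'$. For any real vector $p$ put $\hat p=\sqrt{2/3}\sum_jp_j\omega^{-j}$. By Parseval's identity,
\begin{equation}\label{parseval}
\sum_jp_jq_j=\tfrac13PQ+\ip{\hat p}{\hat q},\qquad
\sum_jp_jq_{j+1}=\tfrac13PQ+\ip{\hat p}{\omega\hat q}.
\end{equation}
In particular $|\hat p|^2=\sum_j(p_j-P/3)^2$, and every weight has $|\hat p|^2\le\frac23P^2$.

\subsection{Levelling}

We now choose how to share a threshold between the classes modulo $3$. Given weights $p,q$, put
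\[ \sigma_j=p_j+q_{j+1},\qquad d_j=p_j-q_{j+1},\qquad \rho=\sum_j\min\{p_j,q_{j+1}\}\le\min\{P,Q\}. \]
For a \emph{level} $y\ge0$, let $s_j=s_j(y)$ be the point of $[|d_j|,\sigma_j]$ nearest to $y$. The function $t(y)=\frac12\sum_j(\sigma_j-s_j)$ is continuous and non-increasing, from $\rho$ to $0$, and its value determines all $s_j$. We can therefore define $\Phi=\Phi_{p,q}$ by
\[ \Phi(t(y))=\tfrac14\sum_j(s_j^2-d_j^2),\qquad \Phi(\theta)=0\ \text{ for }\theta\ge\rho. \]
Note that $\Phi(0)=\sum_jp_jq_{j+1}$. Let $k(y)$ count the $j$ with $|d_j|<y<\sigma_j$. Apart from finitely many $y$,
\begin{equation}\label{deriv}
t'(y)=-\tfrac12k(y),\qquad \tfrac{d}{dy}\Phi(t(y))=-y\,t'(y).
\end{equation}

\begin{lem}\label{level}
The function $\Phi=\Phi_{p,q}$ has the following properties.
\begin{enumerate}
\item[(i)] If $X,Z$ have weights $p,q$ at scale $n$ then $\Psi_{X,Z}(\theta n)\le n^2\Phi(\theta)+\frac34$.
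\item[(ii)] $\Phi(\theta)-\theta^2/3$ is convex on $[0,\rho]$.
\item[(iii)] If $\theta=t(y)<\rho$ then
\[ \Phi(\theta)=\tfrac13(P-\theta)(Q-\theta)+\tfrac14\bigl(|\hat s|^2-|\hat d|^2\bigr),
\qquad \Phi(\theta)\le y\,\frac{(P-\theta)(Q-\theta)}{P+Q-2\theta}. \]
\item[(iv)] $\Phi(\theta)\le(1-\theta/P)_+(1-\theta/Q)_+\Phi(0)$, where a factor with zero denominator is read as $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_j=(\sigma_j-s_j)/2$, $p'_j=p_j-\theta_j$ and $q'_j=q_{j+1}-\theta_j$. These are non-negative, with $p'_j+q'_j=s_j$ and $\sum_jp'_jq'_j=\Phi(t(y))$. As $2a+a'\equiv1$ means $a'\equiv a+1 \bmod 3$, part (i) follows from \eqref{share} and Lemma \ref{pollard} with thresholds $\theta_jn$. (For $\theta\ge\rho$ take $y=0$.)

By \eqref{deriv} we have $\Phi'(t(y))=-y$, and $t$ is $\frac32$-Lipschitz. This gives (ii).

The identity in (iii) follows from \eqref{parseval}, as $s$ and $d$ have totals $P+Q-2\theta$ and $P-Q$. If $p'_jq'_j>0$ then $s_j>|d_j|$, so $s_j\le y$. Hence
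\[ \Phi(\theta)\le y\sum_j\frac{p'_jq'_j}{p'_j+q'_j}\le y\,\frac{(P-\theta)(Q-\theta)}{P+Q-2\theta}, \]
with $0/0=0$. The last step is Milne's inequality, which holds because $xx'/(x+x')$ is concave and homogeneous. Since $\Phi'=-y$, this bound says that $\Phi(\theta)/((P-\theta)(Q-\theta))$ is non-increasing on $[0,\rho)$, which proves (iv).
\end{proof}

\subsection{Examples}

\begin{exmp}[Interval]\label{interval}
In $A=\{1,\dots,n\}$, every pair $a\equiv a' \bmod 3$ extends to a solution. Thus $M(A)\ge n^2/3-n$.
\end{exmp}

\begin{exmp}[Four dilates]\label{geometric}
Let $I$ be the set of odd integers in a long interval centred at $0$. Let $X=\{2^ix:x\in I,\ 0\le i\le3\}$ and $n=\card X$. The three pairs of consecutive dilates give $r_{X,X}(m)\ge\frac34n-|m|$ whenever $16\mid m$. Thus $\Psi_X(\frac23n)$ has order $n^2$.
\end{exmp}

\section{Splitting}\label{sec:split}

Throughout this section $u,v$ are weights with $U\ge V$, and $c=u+v$. The symbols $\sigma,d,s,t,k$ refer to the pair $(c,u)$. Thus $d$ has total $V$, and $\hat d=\hat v+(1-\omega)\hat u$. We record three estimates. First,
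\begin{equation}\label{cov}
\ip{\hat u}{\hat v}=\ip{\hat u}{\hat d}-\tfrac32|\hat u|^2\le\tfrac16|\hat d|^2.
\end{equation}
Second, $\ip{\hat c}{\omega\hat u}\le|\hat u||\hat v|-\frac12|\hat u|^2\le\frac12|\hat v|^2$, so
\begin{equation}\label{zero}
\Phi_{c,u}(0)\le\tfrac13(CU+V^2)=\tfrac13(C^2-UV).
\end{equation}
Third, for each $j$ we have
\begin{equation}\label{cyc}
d_{j+1}-d_{j-1}=3(u_j+u_{j+1})-2U+v_{j+1}-v_{j-1}\le3\sigma_j-2U+V.
\end{equation}

\subsection{Uniform weights are extremal}

\begin{lem}\label{uniform}
For all $\theta\ge0$ we have
\[ \Phi_{c,u}(\theta)+\Phi_{c,v}(\theta)\le\tfrac13(C-\theta)\bigl[(U-\theta)_++(V-\theta)_+\bigr]. \]
\end{lem}

\begin{proof}
Let $\rho_u\le U$ and $\rho_v\le V$ be the values of $\rho$ for the two pairs.

First suppose $\theta\ge V$, so that $\Phi_{c,v}(\theta)=0$. We can assume $\theta=t(y)<\rho_u$. The mean of the $s_j$ is $\bar s=(C+U-2\theta)/3\le(2U-V)/3$. If $y\le\bar s$ then we are done by the inequality in Lemma \ref{level}(iii).

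If $y>\bar s$, let $\xi_j=(d_{j+1}-d_{j-1})/3$. Then $\sum_j\xi_j=0$ and $\sum_j\xi_j^2=|\hat d|^2/3$. By \eqref{cyc} and $s_j\ge\min\{y,\sigma_j\}$ we have $s_j-\bar s\ge\min\{0,\xi_j\}$. In a zero-sum vector in $\mathbb R^3$, the negative coordinates carry between $\frac13$ and $\frac23$ of the squared norm. Hence $|\hat s|^2\le2\sum_j\xi_j^2\le|\hat d|^2$, and we are done by the identity in Lemma \ref{level}(iii).

Now suppose $0\le\theta\le V$ with $V>0$. The required bound is $H(\theta)=\frac13(C-\theta)(C-2\theta)$. It holds at $\theta=0$, as $\sum_jc_jc_{j+1}\le C^2/3$. We next show that each term is separately at most $H$. By Lemma \ref{level}(iv) and $V\le C/2$,
\[ \Phi_{c,v}(\theta)\le(1-\theta/C)(1-\theta/V)\,C^2/3\le H(\theta). \]
The function $\Phi_{c,u}(\theta)-\frac13(C-\theta)(U-\theta)$ is at most $V^2/3$ at $0$, by \eqref{zero}. It is convex up to $\min\{\rho_u,V\}$ and non-positive from there to $V$. It is therefore at most $\frac13V(V-\theta)\le\frac13(C-\theta)(V-\theta)$, which gives $\Phi_{c,u}\le H$.

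This proves the lemma for $\theta\ge\theta_*:=\min\{\rho_u,\rho_v\}$, where one term vanishes. On $[0,\theta_*]$ the function $\Phi_{c,u}+\Phi_{c,v}-H$ is convex by Lemma \ref{level}(ii), and it is non-positive at both ends.
\end{proof}

\subsection{The cost of non-uniformity}

The next lemma gives a gain when the weights are not uniform.

\begin{lem}\label{gain}
Suppose $C=1-\alpha$, where $0\le\alpha\le\frac16$ and $UV\ge\alpha-\frac54\alpha^2$. Suppose also that $0<E\le\Phi_{c,u}(\theta-\alpha)-g(\theta)$ for some $\theta\ge\alpha$. Let $y_0=(2-3V)/5$. Then there is $y>0$ such that
\begin{equation}\label{gaineq}
E\le\beta(V)-\tfrac14|\hat d|^2+\tfrac5{18}(y-y_0)^2
\end{equation}
and the following hold.
\begin{enumerate}
\item[(a)] If $y<y_0$ then
\[ E\le\tfrac16y^2-\tfrac18\bigl(\tfrac23-2V-\tfrac23y\bigr)_+^2,\qquad
E+\tfrac12\ip{\hat u}{\hat v}\le\tfrac16y\bigl(y-\tfrac23V\bigr)+\tfrac13\delta(V). \]
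\item[(b)] If $y>y_0$ then $\alpha>0$, and $u_j+u_{j+1}\le y_0-\frac23(y-y_0)$ for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi=\Phi_{c,u}$ and $\gamma=1-\frac32\alpha$, and consider
\[ f(y)=\Phi(t(y))+y\,t(y)-\tfrac13\gamma^2+\tfrac13(\gamma-y)_+^2. \]
By \eqref{deriv}, the sum of the first two terms has derivative $t(y) \ge 0$. It increases from $0$ to $\Phi(0)$, which is at most $\gamma^2/3$ by \eqref{zero} and the assumption on $UV$. Thus $f(0)=0$ and $f\le0$ on $[\gamma,\infty)$. On the other hand, $\theta-\alpha=t(y')$ for some $y'$, and
\[ y't(y')+g(\theta)=\tfrac13\gamma^2-(\gamma-y')t(y')+\tfrac34t(y')^2\ge\tfrac13\gamma^2-\tfrac13(\gamma-y')_+^2, \]
so $f(y')\ge E$. Hence $f$ attains its maximum at some $y\in(0,\gamma)$, and $f(y)\ge E$.

On $(0,\gamma)$ the function $f$ is continuously differentiable and piecewise quadratic, with $f''=\frac23-\frac12k$. So $k\ge2$ immediately to the right of $y$, and two of the $s_i(y)$ equal $y$. Let $j$ be the remaining index. The equation $f'(y)=0$ reads $t(y)=\frac23(\gamma-y)$, which gives
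\[ s_j=\tfrac23-V-\tfrac23y=y+\tfrac53(y_0-y),\qquad
f(y)=\tfrac16y^2+\tfrac14s_j^2-\tfrac14\sum_id_i^2. \]
Substituting $\sum_id_i^2=V^2/3+|\hat d|^2$ and $\beta(V)=\frac5{12}y_0^2-\frac1{12}V^2$ gives \eqref{gaineq}.

If $y<y_0$ then $s_j>y$, so $s_j=|d_j|$ and $f(y)=\frac16y^2-\frac14\sum_{i\ne j}d_i^2$. As $\sum_{i\ne j}d_i^2\ge\frac12(V-d_j)^2$, we obtain the first bound in (a), and also
\[ f(y)+\tfrac1{12}|\hat d|^2\le\tfrac16y^2-\tfrac1{12}(V-d_j)^2+\tfrac1{12}d_j^2-\tfrac1{36}V^2
\le\tfrac16y^2+\tfrac16Vs_j-\tfrac19V^2. \]
With \eqref{cov}, this is the second bound in (a).

If $y>y_0$ then $s_j<y$, so $u_j+u_{j+1}\le\sigma_j=s_j=y_0-e$, where $e=\frac23(y-y_0)$. Suppose $\alpha=0$. Then $2U-V=5y_0$, so \eqref{cyc} gives $d_{j-1}-d_{j+1}\ge2y_0+3e$. Hence $|\hat d|^2\ge\frac12(2y_0+3e)^2$, and \eqref{gaineq} gives the contradiction
\[ E\le\tfrac5{12}y_0^2-\tfrac18(2y_0+3e)^2+\tfrac58e^2<0. \qedhere \]
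\end{proof}

\section{Approximate structure}\label{sec:approx}

Suppose from now on that the hypotheses of Proposition \ref{step} hold, but that Theorem \ref{stab} fails for a set $X$ of size $n$ at the threshold $\theta n$, where $0\le\theta\le\frac23$. Both $\Psi_X$ and $\Delta(X)$ are invariant under translation and under multiplication by $-2$. We can therefore arrange the following.

\begin{setup}\label{setup} $ $
\begin{itemize}
\item The odd and even parts of $X$ satisfy $1\le\card\Xo\le\card\Xe$.
\item The sets $X_0=X\cap4\Z$ and $X_2=X\cap(2+4\Z)$ satisfy $\card X_0\ge\card X_2$.
\item At scale $n$, the weights of $\Xo,X_0,X_2,\Xe$ are $w,u,v,c$. Thus $c=u+v$, $U\ge V$ and $C=1-W \ge W$.
\item $E=(\Psi_X(\theta n)-4)/n^2-g(\theta)$.
\item $D_1=\frac23WC-\frac12W^2-T(\Xo,\Xe,\Xe)/n^2$ and $D_2=\Delta(\Xe)/n^2\ge0$.
\item $N=\sum_jw_jv_{j+1}$ and $\delta_2=\frac13UV-\frac12V^2=\delta(V)-\frac13VW$.
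\end{itemize}
\end{setup}

The sums separate according to their residue modulo $4$:
\begin{equation}\label{sep}
r_{X,X}(m)=\begin{cases}
r_{X,\Xo}(m)&\text{if $m$ is odd},\\
r_{\Xe,X_0}(m)+r_{\Xo,X_2}(m)&\text{if }m\equiv0 \bmod 4,\\
r_{\Xe,X_2}(m)+r_{\Xo,X_0}(m)&\text{if }m\equiv2 \bmod 4.
\end{cases}
\end{equation}
Each estimate for $E$ below uses Lemma \ref{level}(i) at most five times. The constant $4$ in the definition of $E$ absorbs the resulting error terms.

\subsection{Lower bounds for the deficit}

\begin{lem}\label{deficit}
We have $E>0$ and $E>\frac12(D_1+D_2)$. Moreover, with $\eta=2V-\frac23+\frac76W$,
\[ D_1\ge\delta(W)-\ip{\hat w}{\hat c},\qquad D_1\ge N-\eta W,\qquad
D_2\ge(\delta_2)_+-\ip{\hat u}{\hat v}. \]
\end{lem}

\begin{proof}
As every solution has $b\equiv a' \bmod 2$,
\begin{equation}\label{rec}
\begin{split}
\Delta(X)={}&\Delta(\Xo)+\Delta(\Xe)+8+\tfrac23WCn^2\\
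&-T(\Xo,\Xe,\Xe)-T(\Xe,\Xo,\Xo).
\end{split}
\end{equation}
In the solutions counted by the last two terms, $b$ and $a'$ differ modulo $4$. In particular $T(\Xe,\Xo,\Xo)\le\frac12W^2n^2$. As $\Delta(\Xo)\ge0$, we get $\Delta(X)\ge8+(D_1+D_2)n^2$. Also $\Delta(X)\ge8$ by hypothesis. The failure of Theorem \ref{stab} now gives both bounds on $E$.

Every solution has $a\equiv a' \bmod 3$, so $T(\Xo,\Xe,\Xe)\le n^2\sum_jw_jc_j$. With \eqref{parseval}, this gives the first bound on $D_1$. Distinguishing whether $b$ or $a'$ lies in $X_2$ gives instead
\[ T(\Xo,\Xe,\Xe)/n^2\le WV+\sum_jw_jv_j\le2WV-N, \]
which is the second bound on $D_1$.

The bound on $D_2$ is trivial if $V=0$. Otherwise, apply the identity \eqref{rec} to the set $\Xe/2$. Both mixed terms are at most $n^2\sum_ju_jv_j$, and the second is at most $\frac12V^2n^2$. Hence $D_2\ge\delta_2-\ip{\hat u}{\hat v}$ and $D_2\ge-2\ip{\hat u}{\hat v}$. Averaging the latter with $D_2\ge0$ completes the proof.
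\end{proof}

\subsection{The quotient by parity}

We first separate the sums only by parity. Define
\[ B(W)=\begin{cases}0.067-0.19W+0.14W^2&\text{if }W\le1/6,\\
\beta(W)+0.001&\text{if }W>1/6.\end{cases} \]
Note that $B(W)\ge\beta(W)$.

\begin{lem}\label{apriori}
We have $\theta>W$, $W<4/13$ and
\begin{equation}\label{apeq}
E\le B(W)-\tfrac14|\hat w+(1-\omega)\hat c|^2.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{level}(i), $E\le\Phi_{c+w,c}(\theta)+\Phi_{c+w,w}(\theta)-g(\theta)$. We apply Section \ref{sec:split} with $(c,w)$ in place of $(u,v)$. If $\theta\le W$ then Lemma \ref{uniform} gives $E\le-\theta^2/12$, which is impossible. So $\theta>W$ and the second term vanishes. Now Lemma \ref{uniform} and \eqref{parab} give $0<E\le\beta(W)$, so $W<2/5$.

Apply Lemma \ref{gain} with $\alpha=0$, obtaining $y\le y_0=(2-3W)/5$. By Lemma \ref{deficit},
\begin{equation}\label{fail}
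E+\tfrac12\ip{\hat w}{\hat c}>\tfrac12\delta(W).
\end{equation}
If $y=y_0$ then \eqref{gaineq} gives \eqref{apeq}. With \eqref{cov} and \eqref{fail} it also gives
\[ 0<6\beta(W)-3\delta(W)=0.4-2.2W+2.9W^2. \]
This quadratic is negative at $4/13$ and at $2/5$, so $W<4/13$.

If $y<y_0$ and $W\le1/6$ then the first bound in (a) gives $y>(1-3W)/(1+\sqrt3)$. Hence $y_0-y<0.034+W/2$, and \eqref{gaineq} implies \eqref{apeq}.

Finally, suppose $y<y_0$ and $W>1/6$. The second bound in (a) and \eqref{fail} give $y(y-\frac23W)>\delta(W)$. By concavity, $\delta(W)\ge\max\{0,\,0.24(0.24-\frac23W)\}$ on $[\frac16,\frac25]$. Therefore $0.24<y<y_0<0.3$. This gives $W<4/15$ and $\frac5{18}(y-y_0)^2<0.001$, as required.
\end{proof}

Since $r_{X,\Xo}\le Wn<\theta n$, the odd sums make no contribution to $\Psi_X(\theta n)$.

\subsection{Combining the estimates}

The remaining estimates for $E$ involve expressions
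\[ L(\lambda_0,\lambda_1)=\lambda_0\ip{\hat w}{\omega\hat v}+\lambda_1\ip{\hat w}{\omega\hat u}. \]
We control these by averaging with \eqref{apeq}.

\begin{lem}\label{combine}
Let $0<\mu\le\frac12$, $\nu\in\{0,\mu\}$ and $\lambda_0,\lambda_1\ge0$, where $\lambda_0=\lambda_1$ if $\nu=0$. Put
\[ \zeta=\frac{1-\mu}2+\frac{\mu+(1-\mu)(\lambda_0+\lambda_1)}2\,\omega,\qquad
K=\frac{|\zeta|^2}{3\mu-\nu}+\frac{(1-\mu)^2(\lambda_0-\lambda_1)^2}{4\mu}-\frac\mu4. \]
Then
\begin{equation}\label{form}
(1-\mu)L(\lambda_0,\lambda_1)+\tfrac12\ip{\hat w}{\hat c}+\nu\ip{\hat u}{\hat v}
-\tfrac\mu4|\hat w+(1-\omega)\hat c|^2\le\tfrac23K_+W^2.
\end{equation}
Consequently, if $E\le\Pi+L(\lambda_0,\lambda_1)$ for some real $\Pi$ then
\begin{equation}\label{comb}
\tfrac12\delta(W)+\nu(\delta_2)_+<\mu B(W)+(1-\mu)\Pi+\tfrac23K_+W^2.
\end{equation}
\end{lem}

\begin{proof}
Put $z=(\hat v-\hat u)/2$, so that $\ip{\hat u}{\hat v}=\frac14|\hat c|^2-|z|^2$. The left side of \eqref{form} equals
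\[ \ip{\hat w}{\zeta\hat c}-\tfrac{3\mu-\nu}4|\hat c|^2
+(1-\mu)(\lambda_0-\lambda_1)\ip{\hat w}{\omega z}-\nu|z|^2-\tfrac\mu4|\hat w|^2. \]
Completing the squares in $\hat c$ and $z$ bounds this by $K|\hat w|^2$, which proves \eqref{form}. For \eqref{comb}, add $\mu$ times \eqref{apeq} to $1-\mu$ times the assumed bound. Then use $E>\frac12D_1+\nu D_2$, Lemma \ref{deficit} and \eqref{form}.
\end{proof}

\begin{lem}\label{thirteen}
If $W\le1/6$ then $D_1\ge W/13$.
\end{lem}

\begin{proof}
Take $\mu=\frac65W$ and $\nu=\lambda_0=\lambda_1=0$, so that $K=(1-3\mu)/(12\mu)$. We combine $D_1\ge\delta(W)-\ip{\hat w}{\hat c}$ with $\frac12D_1<E$, \eqref{apeq} and \eqref{form} to get
\begin{align*}
\tfrac{1-\mu}2D_1&\ge\tfrac12\delta(W)-\mu B(W)-\tfrac23KW^2
=W\bigl(\tfrac{13}{108}-\tfrac14W-\tfrac65B(W)\bigr)\\
&\ge W(0.0399-0.05W)\ge\tfrac1{26}(1-\mu)W. \qedhere
\end{align*}
\end{proof}

\section{Popular sums I: two-class regime}\label{sec:I}

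We now use the full separation in \eqref{sep}. In the two even classes we give the pairs with $a\in\Xo$ the thresholds
\[ \tau_0=\max\{\theta-U,\min\{V,W/2\}\},\qquad \tau_1=\max\{\theta-V,W/2\}. \]
As $W<\theta\le\frac23<C$, both are at most $\theta$, and $\tau_0\le V$, $\tau_1\le U$. Let
\begin{gather*}
\lambda_0=(1-\tau_0/W)_+(1-\tau_0/V)_+,\qquad\lambda_1=(1-\tau_1/W)_+(1-\tau_1/U)_+,\\
\Pi=\tfrac13(C-\theta)\bigl[(U+W-\theta)_++(V+W-\theta)_+\bigr]-g(\theta).
\end{gather*}
Note that $\lambda_0,\lambda_1\in[0,\frac12]$, where $\lambda_0=0$ if $V=0$.

\begin{lem}\label{modfour}
We have $E\le\Pi+L(\lambda_0,\lambda_1)$.
\end{lem}

\begin{proof}
By \eqref{share}, \eqref{sep} and Lemma \ref{level}(i),
\[ E+g(\theta)\le\Phi_{c,u}(\theta-\tau_0)+\Phi_{c,v}(\theta-\tau_1)+\Phi_{w,v}(\tau_0)+\Phi_{w,u}(\tau_1). \]
The first two terms sum to at most
\[ \tfrac13(C-\theta+\tau_0)(U-\theta+\tau_0)+\tfrac13(C-\theta+\tau_1)(V-\theta+\tau_1). \]
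Indeed, if $V\ge W/2$ then their arguments are $\min\{U,\theta-W/2\}$ and $\min\{V,\theta-W/2\}$, and we apply Lemma \ref{uniform} at $\theta-W/2$. Otherwise their arguments are $\theta-V\ge V$ and $V$, and we apply it at $\theta-V$.

By Lemma \ref{level}(iv) and \eqref{parseval}, the last two terms sum to at most
\[ \tfrac13(W-\tau_0)_+(V-\tau_0)+\tfrac13(W-\tau_1)_+(U-\tau_1)+L(\lambda_0,\lambda_1). \]
If $\tau_0>W$ then $\tau_0=\theta-U$, and both products involving $\tau_0$ vanish. Otherwise, three times their sum is
\[ (C-\theta)(U+W-\theta)+(2\tau_0-W)(U-\theta+\tau_0), \]
and the last term is non-positive by the choice of $\tau_0$. The same calculation applies to $\tau_1$, with $U$ and $V$ exchanged.
\end{proof}

Next we show that the class $2$ modulo $4$ contains no popular sums.

\begin{lem}\label{twoclass}
We have $\theta>V+W$.
\end{lem}

\begin{proof}
Suppose $\theta\le V+W$. Expanding the definition gives $\Pi=-\frac1{12}(\theta-2W)^2\le0$.

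\begin{clm}
$W>1/40$.
\end{clm}

\begin{proof}[Proof of claim]
We have $L(\lambda_0,\lambda_1)\le\lambda_1\ip{\hat w}{\omega\hat c}+\frac23|\lambda_0-\lambda_1|VW$. If $V\ge\theta-W/2$ then $\tau_0=\tau_1=W/2$, so $|\lambda_0-\lambda_1|\le W/(4V)$. Otherwise,
\[ \Pi+\tfrac23|\lambda_0-\lambda_1|VW\le-\tfrac1{12}(\theta-2W)^2+\tfrac13W(\theta-W/2)\le\tfrac56W^2. \]
In both cases $E\le\frac56W^2+\lambda_1\ip{\hat w}{\omega\hat c}$. As $|\frac12+\lambda_1\omega|\le\frac12$, \eqref{fail} gives
\[ \tfrac12\delta(W)<\tfrac56W^2+\tfrac12|\hat w||\hat c|. \]
If $W\le1/40$ then \eqref{apeq} gives $\sqrt3|\hat c|\le2\sqrt{0.067}+|\hat w|$, so $|\hat c|<0.32$. Thus $\frac16<0.131+\frac54W$, which is false for $W\le1/40$.
\end{proof}

As $L$ is linear, Lemma \ref{modfour} gives $E\le L(\lambda_0',\lambda_1')$ for some corner $(\lambda_0',\lambda_1')$ of $[0,\frac12]^2$. This corner is not $(0,0)$, as $E>0$. We apply Lemma \ref{combine} with $\mu=\frac43W$. For the corners $(\frac12,0)$ and $(0,\frac12)$ we take $\nu=\mu$, and for $(\frac12,\frac12)$ we take $\nu=0$. The respective values of $K$ are
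\[ \frac{5-10\mu+\mu^2}{32\mu}\qquad\text{and}\qquad\frac{1-\mu-2\mu^2}{12\mu}. \]
The first is positive, and it exceeds the second since $19\mu^2-22\mu+7>0$. Using it in \eqref{comb} and dividing by $\mu$, we obtain
\[ B(W)>\tfrac{17}{256}-\tfrac5{32}W-\tfrac1{48}W^2. \]
The difference of the two sides is convex on each of $[\frac1{40},\frac16]$ and $(\frac16,\frac4{13}]$. The following endpoint values therefore give a contradiction. The middle column covers both formulae for $B$.
\[ \begin{array}{c|ccc}
W&1/40&1/6&4/13\\\hline
\text{left side}&<0.06234&<0.0393&<0.0125\\
\text{right side}&>0.06248&>0.0397&>0.0163
\end{array} \]
This proves the lemma.
\end{proof}

\section{Popular sums II: one-class regime}\label{sec:II}

For $m\equiv2 \bmod 4$, \eqref{sep} gives $r_{X,X}(m)\le(V+W)n<\theta n$. Thus only multiples of $4$ contribute to $\Psi_X(\theta n)$.

\subsection{Preliminary bounds}

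Giving the threshold $W$ to the pairs in $\Xo\times X_2$, we obtain
\begin{equation}\label{one}
E\le\Phi_{c,u}(\theta-W)-g(\theta).
\end{equation}
We now locate $V$. This is where we use Theorem \ref{stab} for smaller sets.

\begin{lem}\label{range}
We have $W/2\le\frac13-\frac7{12}W<V<\frac7{18}$. If $W\le\frac16$ then $V>\frac13-\frac4{15}W$.
\end{lem}

\begin{proof}
The first inequality holds as $W<4/13$. As $\theta-W>V$, \eqref{one}, Lemma \ref{uniform} and \eqref{parab} give $0<E\le\beta(V)$, so $V<7/18$.

For the lower bounds, write $r_{X,X}(m)=r_{\Xe,\Xe}(m)+r_{\Xo,X_2}(m)$ for $4\mid m$. We apply Theorem \ref{stab} to $\Xe$ with threshold $(\theta-\frac23W)n$, which lies in $[0,\frac23\card\Xe]$. We apply Lemma \ref{level}(i) and (iv) to the other term with threshold $\frac23Wn$. As $C-\frac32(\theta-\frac23W)=1-\frac32\theta$, this gives
\[ E\le\tfrac12D_2+\tfrac13\bigl(1-\tfrac{2W}{3V}\bigr)_+N. \]
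By Lemma \ref{deficit} we deduce
\begin{equation}\label{remove}
N-\eta W\le D_1<\tfrac23\bigl(1-\tfrac{2W}{3V}\bigr)_+N.
\end{equation}
Hence $\eta>0$, which says that $V>\frac13-\frac7{12}W$.

Now let $W\le1/6$. Lemma \ref{thirteen} gives $N\le(1+13\eta)D_1$, so \eqref{remove} gives
\[ \bigl(1-\tfrac{2W}{3V}\bigr)(1+13\eta)>\tfrac32. \]
If $V\le\frac13-\frac4{15}W$ then $3V\le1-0.8W$ and $13\eta\le8.25W$. It follows that $(1-2.8W)(1+8.25W)>\frac32(1-0.8W)$, that is, $23.1W^2-6.65W+0.5<0$. This is impossible, as the discriminant is negative.
\end{proof}

\subsection{Proof of the inductive step}

\begin{proof}[Proof of Proposition \ref{step}]
We continue with the counterexample in Setup \ref{setup}.

\begin{clm}
$W\le1/6$.
\end{clm}

\begin{proof}[Proof of claim]
Suppose $1/6<W<4/13$. In Lemma \ref{modfour} we have $\lambda_1=0$ and $\lambda_0\le\frac12(1-\frac W{2V})\le\frac12-\frac58W$. By \eqref{parab},
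\[ \Pi\le\max\{0,J\},\quad\text{where }J=\beta(V+W)+\tfrac13VW. \]
We first check that $2J-(\delta_2)_+\le0.0042$. Fix $W$ and let $V_*=\frac25(1-W)$. For $V_*\le V\le\frac25$ we have $\delta_2\le0$ and $\partial J/\partial V=(2V+7W-3)/15<0$. For $V\le V_*$ we have $\delta_2\ge0$, and $2J-\delta_2$ is convex in $V$. So it suffices to consider $V=V_*$ and $V=\frac13-\frac7{12}W$. The respective values are
\[ \tfrac2{15}(-0.04+0.68W-1.64W^2)<0.0041,\qquad
-\tfrac1{270}+\tfrac2{27}W-\tfrac{239}{864}W^2<0.0013. \]

Now apply Lemma \ref{combine} with $\mu=\nu=\frac13$, for which $K=\frac1{24}+\frac12\lambda_0^2$. As $W(\frac12-\frac58W)^2\le\frac4{135}$ in our range, we have $\frac23KW^2\le\frac1{36}W^2+\frac1{100}W$. Thus \eqref{comb} gives
\[ \tfrac12\delta(W)<\tfrac13(\beta(W)+0.001)+0.0014+\tfrac1{36}W^2+\tfrac1{100}W. \]
The left side minus the right side is concave. It exceeds $0.0002$ at $W=1/6$ and $0.0005$ at $W=4/13$, which is a contradiction.
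\end{proof}

By Lemma \ref{range} we now have $\frac{13}{45}<V<\frac7{18}$, so $UV\ge V(\frac56-V)>0.15>W-\frac54W^2$. We can therefore apply Lemma \ref{gain} to \eqref{one} with $\alpha=W$. Let $y$ be the resulting level, and note that $y_0=(2-3V)/5\in[\frac16,\frac4{13}]$.

\begin{clm}
$y\ge y_0$.
\end{clm}

\begin{proof}[Proof of claim]
Suppose $y<y_0$. Lemma \ref{thirteen} and the first bound in (a) give $W/26<E\le y^2/6$, so $W<\frac{13}3y^2$. Lemma \ref{deficit} and the second bound in (a) give
\[ \tfrac1{26}W+\tfrac12\delta(V)-\tfrac16VW<\tfrac16y\bigl(y-\tfrac23V\bigr)+\tfrac13\delta(V). \]
As $V>3/13$, we deduce
\[ \delta(V)<y^2-\tfrac23Vy+W\bigl(V-\tfrac3{13}\bigr)\le V\bigl(\tfrac{13}3y^2-\tfrac23y\bigr). \]
Thus $\frac{13}3y^2-\frac23y-\frac13+\frac56V>0$. However, this convex function of $y$ is negative at $0$ and equals $\frac1{18}(6y_0-1)(13y_0-4)\le0$ at $y_0$.
\end{proof}

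Put $e=\frac23(y-y_0)\ge0$, and define $R\ge0$ by
\[ R^2=\tfrac14|\hat v+(1-\omega)\hat u|^2-\tfrac12\ip{\hat u}{\hat v}
=\tfrac14|\hat v-\omega\hat u|^2+\tfrac12|\hat u|^2. \]
As $|1+\omega|=1$, Cauchy-Schwarz gives $|\hat c|\le|\hat v-\omega\hat u|+|\hat u|\le\sqrt6R$. Hence $\frac12\ip{\hat w}{\hat c}\le WR$. By Lemma \ref{deficit} and \eqref{gaineq},
\begin{equation}\label{last}
\tfrac12\delta(W)+\tfrac12\delta_2<\beta(V)+\tfrac14W^2+\tfrac58e^2-(R-W/2)^2.
\end{equation}
If $e>0$ then (b) provides $j$ with
\[ u_{j-1}-\tfrac13U\ge\tfrac23U-y_0+e=\tfrac4{15}-\tfrac23W-\tfrac1{15}V+e\ge\tfrac18+e. \]
Then $|\hat u|^2\ge\frac32(\frac18+e)^2$, so $R\ge\frac{\sqrt3}2(\frac18+e)\ge\frac W2+\frac{\sqrt3}2e$. Thus $(R-W/2)^2\ge\frac58e^2$, which also holds if $e=0$. Now \eqref{last}, multiplied by $6$, gives
\[ G(V,W):=0.4-2.2V+2.9V^2-W+4W^2+VW>0. \]
The function $G$ is convex. By Lemma \ref{range}, the point $(V,W)$ lies in the quadrilateral with vertices
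\[ (\tfrac13,0),\qquad(\tfrac7{18},0),\qquad(\tfrac7{18},\tfrac16),\qquad(\tfrac{13}{45},\tfrac16). \]
At these vertices $G$ is less than $-0.011$, $-0.016$, $-0.007$ and $-0.0009$ respectively. This contradiction proves the proposition, and with it Theorems \ref{main} and \ref{stab}.
\end{proof}

\section{Questions and directions}\label{sec:q}

We have not tried to optimise the linear term in Theorem \ref{main}, and our argument does not identify the extremal sets.

\begin{qn}
If $\card A=n$ and $M(A)\ge(1/3-o(1))n^2$, must $A$ differ from an arithmetic progression in $o(n)$ elements?
\end{qn}

For a pattern $\{0,a,b\}$ with $0<a<b$ coprime, an interval contains $(1/b+o(1))n^2$ affine copies. This is asymptotically optimal for $b=2$, and now for $b=3$. It is not optimal for $b>12$, by Aaronson's construction \cite{Aar}.

\begin{qn}
For which patterns $\{0,a,b\}$ are intervals asymptotically optimal?
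\end{qn}

Finally, it matters that both signs of the dilation are counted. If only $h>0$ is allowed then an interval gives the constant $1/6$, whereas a construction in \cite{AFKK} gives $3/16$. Theorem \ref{main} shows that any such gain for one sign forces at least as large a loss for the other. It does not determine the best constant for a single sign.

\end{document}
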